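\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\NN}{\mathbf{N}}

\begin{document}
\title[Contractively complemented Hilbertian operator spaces]
{A short proof of the classification of contractively complemented Hilbertian operator spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neal and Russo, in work published with Ricard, classified the separable infinite dimensional Hilbertian $JC^*$-triples up to complete isometry. They deduced that a contractive projection on a $C^*$-algebra whose range is a separable infinite dimensional Hilbert space is an expansion of a projection onto $R$, $C$, $R\cap C$ or $\Phi$. We give short, self-contained proofs of both theorems, without assuming separability. A moment computation shows that the matrix norms of a Hilbertian $JC^*$-triple depend only on a set of lattice points, and this set is the whole quadrant or the complement of a translate of it. A normal contractive projection supplies a trace, which leaves four such sets.
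\end{abstract}

\maketitle

\section{Preliminaries}

The purpose of this paper is to reprove the two main theorems of Neal and Russo \cite{NR}. The first (Theorem~\ref{thm:1} in section 2) lists the infinite dimensional Hilbertian $JC^*$-triples up to complete isometry. We obtain it with the shorter list given in the published version \cite{NRR}. The second (Theorem~\ref{thm:2} in section 3) describes the contractively complemented Hilbertian subspaces of $C^*$-algebras and of von Neumann algebras.

The proof in \cite{NR} builds on the finite dimensional classification \cite{NR03,NR06}, whose model spaces go back to Arazy and Friedman \cite{AF}. It constructs signed matrix units from infinite products of projections, and it uses the structure theory of contractive projections \cite{FR,EHR}. A later approach goes through the universal ternary ring of operators (TRO) of Bunce, Feely and Timoney \cite{BFT} and of Bohle and Werner \cite{BW}. There one identifies the universal TRO of a Hilbert space and then studies its ideals. The Hilbertian case is analyzed by Bunce and Timoney \cite{BT}. (Our account of \cite{BT}, and of the Hilbert space computations in \cite{BFT,BW}, is from memory.)

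Here the generated TRO is never determined, and neither the finite dimensional classification nor the theory of contractive projections is needed. The first two are replaced by the induction in Lemma~\ref{lem:moment}, and the third by the polarization in Lemma~\ref{lem:herm}. Beyond elementary operator theory, the one result we quote is the polar decomposition of a normal functional.

Several ideas are borrowed. The commuting projections $u_i^*u_i$, and the fact that the vanishing of their products depends only on cardinalities, come from \cite{NR03,NR}. So does the idea that infinitely many orthogonal pieces cannot have the same positive weight, which is also a simple case of de Finetti's theorem. Lemma~\ref{lem:moment} is a reordering argument of the kind used for Wick's formula and for highest weight vectors. Lemma~\ref{lem:pascal} is essentially Bratteli's description of the ideals attached to Pascal's triangle \cite{Br}.

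In the remainder of this section we define the model spaces and derive the relation on which everything rests.

\subsection{Operator spaces on the Fock space}

An operator space is \emph{Hilbertian} if it is isometric to a Hilbert space. Inner products $(\cdot|\cdot)$ are linear in the first variable. See \cite{Pi} for the language of operator spaces.

Let $\Omega$ be an infinite set; in \cite{NR} it is countable. The anti-symmetric Fock space $\bigoplus_{m\ge0}\wedge^m$, where $\wedge^m=\wedge^m\ell_2(\Omega)$, has the usual orthonormal basis $\{\xi_G\}$ indexed by the finite sets $G\subset\Omega$. The creation operator $c_i$ sends $\xi_G$ to $\pm\xi_{G\cup\{i\}}$ if $i\notin G$, and to $0$ otherwise. One has $c_ic_j+c_jc_i=0$ and $c_i^*c_j+c_jc_i^*=\delta_{ij}$. For $m\ge0$, put
\[
\Phi=\overline{\mathrm{sp}}\,\{c_i\},\qquad
H_\infty^{m,L}=\overline{\mathrm{sp}}\,\{c_i|_{\wedge^m}\},\qquad
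H_\infty^{m,R}=\overline{\mathrm{sp}}\,\{c_i^*|_{\wedge^{m+1}}\}.
\]
Thus $H_\infty^{0,L}$ is the column space $C$ and $H_\infty^{0,R}$ is the row space $R$. The \emph{intersection} of two of these spaces, with generators $u_i$ and $u_i'$, is the closed span of the operators $u_i\oplus u_i'$.

In \cite{NR}, $H_\infty^{m,R}$ is defined as the closed span of the matrices $\sum\epsilon(I,i,J)e_{J,I}$, summed over the partitions $I\cup\{i\}\cup J$ of $\Omega$ with $|J|=m$. The signature $\epsilon(I,i,J)$ is $(-1)^{|\{j\in J:\,j<i\}|}$ times a sign depending only on $I$. So the identifications $e_J=\xi_J$ and $e_I=\pm\xi_{\Omega-I}$ turn the $i$th matrix into $c_i^*|_{\wedge^{m+1}}$. The same reasoning applies to $H_\infty^{m,L}$. Our labels $R$ and $L$ are those of \cite{NRR}.

\subsection{Hilbertian $JC^*$-triples}

A \emph{$JC^*$-triple} is a closed subspace $Y$ of some $B(K,K')$ such that $yy^*y\in Y$ for all $y\in Y$. Suppose that $Y$ is Hilbertian. If $\|y\|=1$, then $\|yy^*y\|=1$ and $\|y+yy^*y\|=2$ by the functional calculus, so $yy^*y=y$ by strict convexity. Hence $yy^*y=\|y\|^2y$ for all $y\in Y$. For an orthonormal basis $\{u_i:i\in\Omega\}$, polarization gives
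\begin{equation}\label{eq:rel}
u_iu_j^*u_k+u_ku_j^*u_i=\delta_{ij}u_k+\delta_{jk}u_i .
\end{equation}

Conversely, if linearly independent operators $u_i$ satisfy \eqref{eq:rel}, then each finite sum $y=\sum\lambda_iu_i$ satisfies $yy^*y=(\sum|\lambda_i|^2)y$. The $u_i$ are therefore an orthonormal basis of a Hilbertian $JC^*$-triple. By the anti-commutation relations, this applies to the model spaces and their intersections.

\section{Matrix norms of Hilbertian $JC^*$-triples}

In this section $Y$ is a Hilbertian $JC^*$-triple with a fixed orthonormal basis $\{u_i:i\in\Omega\}$, and $\Omega$ is infinite.

\subsection{The profile}

Put $p_i=u_i^*u_i$ and $q_i=u_iu_i^*$. By \eqref{eq:rel}, $u_ip_k=(1-q_k)u_i$ for $i\ne k$. It follows that
\begin{equation}\label{eq:comm}
u_i^*u_jp_k=u_i^*(1-q_k)u_j=p_ku_i^*u_j\qquad(k\ne i,j).
\end{equation}
In particular the projections $p_i$ commute. For disjoint finite sets $I,J\subset\Omega$, define the projection
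\[
e(I,J)=\prod_{i\in I}(1-p_i)\prod_{j\in J}p_j .
\]
For $k\notin I\cup J$ we have
\begin{equation}\label{eq:split}
e(I,J)=e(I\cup\{k\},J)+e(I,J\cup\{k\}).
\end{equation}

\begin{lemma}\label{lem:swap}
For $i\ne j$, the unital $*$-algebra generated by $u_i^*u_j$ contains a unitary which, by conjugation, exchanges $p_i$ and $p_j$ and fixes every other $p_k$.
\end{lemma}

\begin{proof}
Let $s=u_i^*u_j$. Then $s^*s=u_j^*q_iu_j=p_j(1-p_i)$, and likewise $ss^*=p_i(1-p_j)$. These are orthogonal projections, so $w=s+s^*+1-s^*s-ss^*$ is a self-adjoint unitary. It exchanges $s^*s$ and $ss^*$ and fixes $p_ip_j$, so it exchanges $p_j=s^*s+p_ip_j$ and $p_i=ss^*+p_ip_j$. It commutes with the other $p_k$ by \eqref{eq:comm}.
\end{proof}

Consequently, whether $e(I,J)$ vanishes depends only on $|I|$ and $|J|$. Write $\NN_0=\{0,1,2,\dots\}$.

\begin{defn}
The \emph{profile} $S(Y)$ of $Y$, relative to the given basis, is the set of $(a,b)\in\NN_0^2$ such that $e(I,J)\ne0$ when $|I|=a$ and $|J|=b+1$.
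\end{defn}

\begin{lemma}\label{lem:moment}
Let $F\subset\Omega$ be finite, $J\subset F$, and $e=e(F-J,J)$. For a word $x=u_{i_1}^*u_{j_1}\cdots u_{i_r}^*u_{j_r}$ with indices in $F$, we have $exe=\lambda e$ with an integer $\lambda$ that is determined by $J$ and the indices, independently of $Y$.
\end{lemma}

\begin{proof}
We use induction on $r$, with $\lambda=1$ for $r=0$. Write $x=x'u_i^*u_j$. The adjoint of \eqref{eq:rel} reads
\begin{equation}\label{eq:adj}
u_k^*u_lu_i^*=-u_i^*u_lu_k^*+\delta_{il}u_k^*+\delta_{kl}u_i^*.
\end{equation}
If $i\in J$, then $u_i^*u_je=(u_i^*u_ju_i^*)u_ie=\delta_{ij}e$, so $exe=\delta_{ij}\,ex'e$.

If $i\notin J$, then $eu_i^*=0$. Apply \eqref{eq:adj} $r-1$ times to carry $u_i^*$ to the front of $x$. This writes $x$ as $\pm$ a word beginning with $u_i^*$, plus a combination of shorter words whose integer coefficients depend only on the indices. Multiplication by $e$ on the left kills the first term, and the induction hypothesis applies to the others.
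\end{proof}

\begin{proposition}\label{prop:profile}
Let $Y'$ be another Hilbertian $JC^*$-triple, with orthonormal basis $\{u_i':i\in\Omega\}$. If $S(Y)=S(Y')$, then $u_i\mapsto u_i'$ extends to a complete isometry of $Y$ onto $Y'$.
\end{proposition}

\begin{proof}
Let $x=\sum_{i\in F}\gamma_i\otimes u_i$, where $F$ is finite and $\gamma_i\in M_n$. Put $t=(x^*x)^r$ with $r\ge1$, and $e_J=1\otimes e(F-J,J)$ for $J\subset F$. Primes denote the same objects for $Y'$. Since $\sum_Je_J=1$,
\[
\|x\|^{2r}=\Bigl\|\sum_{J\subset F}t^{1/2}e_Jt^{1/2}\Bigr\|\le\sum_{J\subset F}\|e_Jte_J\|.
\]
The term $J=\emptyset$ vanishes, because $xe_\emptyset=0$. For $J\ne\emptyset$, Lemma~\ref{lem:moment} gives a single matrix $\Gamma_J\in M_n$ such that
\[
e_Jte_J=\Gamma_J\otimes e(F-J,J),\qquad e_J't'e_J'=\Gamma_J\otimes e'(F-J,J).
\]
By hypothesis, the two projections on the right are both zero or both non-zero. So $\|e_Jte_J\|=\|e_J't'e_J'\|\le\|x'\|^{2r}$, and hence $\|x\|^{2r}\le2^{|F|}\|x'\|^{2r}$. Letting $r\to\infty$ gives $\|x\|\le\|x'\|$. Equality follows by symmetry.
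\end{proof}

\subsection{The classification}

It remains to list the possible profiles.

\begin{lemma}\label{lem:pascal}
Either $S(Y)=\NN_0^2$, or there is $(\alpha,\beta)\in\NN_0^2-\{(0,0)\}$ such that
\[
S(Y)=\{(a,b):a<\alpha\ \text{or}\ b<\beta\}.
\]
\end{lemma}

\begin{proof}
Suppose that $T=\NN_0^2-S(Y)$ is non-empty. By \eqref{eq:split}, $(a,b)\in T$ if and only if both $(a+1,b)$ and $(a,b+1)$ lie in $T$. Choose $(\alpha,b_0)\in T$ with least first coordinate and $(a_0,\beta)\in T$ with least second coordinate. Then $T$ lies in the quadrant $\{a\ge\alpha,\ b\ge\beta\}$.

A point of this quadrant that is not in $T$ has $a<a_0$ and $b<b_0$. If there is such a point, take one with $a+b$ maximal. Both of its successors lie in $T$, a contradiction. So $T$ is the whole quadrant. Finally, $(0,0)\notin T$ because $p_i\ne0$.
\end{proof}

We can now prove the first of the two theorems.

\begin{theorem}\label{thm:1}
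Every infinite dimensional Hilbertian $JC^*$-triple $Y$ is completely isometric to one of the spaces
\[
\Phi,\qquad H_\infty^{m,L},\qquad H_\infty^{n,R},\qquad H_\infty^{m,L}\cap H_\infty^{n,R}\qquad(m,n\ge0),
\]
formed over a set $\Omega$ of cardinality $\dim Y$.
\end{theorem}

\begin{proof}
For the creation operators, $e(I,J)$ projects onto the closed span of those $\xi_G$ in the domain for which $I\subset G$ and $J\cap G=\emptyset$. For the annihilation operators, $I$ and $J$ change places. Hence
\[
S(\Phi)=\NN_0^2,\qquad S(H_\infty^{m,L})=\{a\le m\},\qquad S(H_\infty^{n,R})=\{b\le n\}.
\]
The profile of an intersection is the union of the two profiles. By Lemma~\ref{lem:pascal}, $Y$ therefore has the profile of $\Phi$ or of $H_\infty^{\alpha-1,L}\cap H_\infty^{\beta-1,R}$, where a term with index $-1$ is omitted. Now apply Proposition~\ref{prop:profile}.
\end{proof}

\begin{remark}
For countable $\Omega$, each of these spaces occurs in the list of \cite[Theorem 1]{NR}, so that theorem follows.
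\end{remark}

\section{Contractive projections with Hilbertian range}

Operators $x$ and $y$ are \emph{orthogonal}, written $x\perp y$, if $x^*y=0$ and $xy^*=0$. As in \cite{NR}, we consider triples $\{Y,A,P\}$ in which $P$ is a contractive projection on a $C^*$-algebra $A$ with Hilbertian range $Y$.

\begin{defn}
The triple $\{Y,A,P\}$ is an \emph{expansion} of $\{H,A,Q\}$ if there is a linear contraction $L:H\to A$ with $P=Q+LQ$, $L(H)\perp H$ and $QL=0$. A triple is \emph{essential} if it is an expansion of no triple but itself.
\end{defn}

\subsection{The support of a normal projection}

Let $\psi$ be a normal functional of norm one on a von Neumann algebra $M$. The polar decomposition \cite[Theorem III.4.2]{Ta} provides a partial isometry $v$ and a normal state $\omega$, with support projection $v^*v$, such that $\psi(x)=\omega(v^*x)$. Thus
\[
\omega(x)=\psi(vx),\qquad \psi(x)=\psi(vv^*x)=\psi(xv^*v),
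\]
and $\omega(y^*y)=0$ implies $yv^*v=0$. We recall why
\begin{equation}\label{eq:peak}
\|x\|\le1\ \text{ and }\ \psi(x)=1\quad\Longrightarrow\quad x-v\perp v .
\end{equation}
We have $\omega((x-v)^*(x-v))=\omega(x^*x)-1\le0$, so $xv^*v=v$. The contraction $x$ is then isometric on the range of $v^*v$, whence $x^*v=x^*xv^*v=v^*v$. These two equalities give \eqref{eq:peak}. In particular $v$ is the smallest partial isometry at which $\psi$ equals $1$, called the \emph{support partial isometry} of $\psi$.

Until the statement of Theorem~\ref{thm:2}, $P$ is a normal contractive projection on $M$ with Hilbertian range $Y$. For $h\in Y$, put
\[
\psi_h(x)=(Px|h)\qquad(x\in M).
\]
Then $\|\psi_h\|=\|h\|$. Since $Y$ is reflexive, the $\psi_h$ are exactly the elements of $P_*(M_*)$. For $\|h\|=1$, let $v_h$ and $\omega_h$ be the partial isometry and the state attached to $\psi_h$.

\begin{defn}
The \emph{support} of $\{Y,M,P\}$ is $\{H,M,Q\}$, where $H$ is the weak$^*$-closed span of the $v_h$, and $Qx$ is the element of $H$ with $Px-Qx\perp H$.
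\end{defn}

The existence of $Q$ is part of Proposition~\ref{prop:support}. That proposition is known (see \cite{FR,EHR} and \cite[section 3.1]{NR}), but the following identities give it directly.

\begin{lemma}\label{lem:herm}
For $h,k,l\in Y$ and $x\in M$,
\begin{gather}
\psi_k(hx)=\overline{\psi_h(kx^*)},\qquad\psi_k(xh)=\overline{\psi_h(x^*k)},\label{eq:herm}\\
\psi_l(xh^*k)=\psi_h(kl^*x).\label{eq:cyc}
\end{gather}
\end{lemma}

\begin{proof}
If $\|h\|=1$, the functionals $x\mapsto\psi_h(hx)$ and $x\mapsto\psi_h(xh)$ are contractive and unital. So they are states, and hence hermitian. This proves \eqref{eq:herm} for $k=h$. Both sides of each identity are linear in $h$ and conjugate linear in $k$, so the general case follows by polarization. Using the second identity and then the first, we get $\psi_l(xh^*k)=\overline{\psi_k(hx^*l)}=\psi_h(kl^*x)$.
\end{proof}

\begin{proposition}\label{prop:support}
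The support $\{H,M,Q\}$ exists and is essential, and $\{Y,M,P\}$ is an expansion of it. The projection $Q$ is normal, $H$ is a $JC^*$-triple, and $Q|_Y$ is an isometry of $Y$ onto $H$ which sends each unit vector $h$ to $v_h$.
\end{proposition}

\begin{proof}
Let $h,k\in Y$ be unit vectors, and put $z=h-v_h$. By \eqref{eq:peak}, $z=h(1-v_h^*v_h)=(1-v_hv_h^*)h$. So for all $x\in M$, \eqref{eq:herm} gives
\[
\psi_k(zx)=\overline{\psi_h(kx^*(1-v_h^*v_h))}=0,\qquad
\psi_k(xz)=\overline{\psi_h((1-v_hv_h^*)x^*k)}=0 .
\]
Taking $x=1$ shows that $Pz=0$. Taking $x=z^*v_k$ in the first identity and $x=v_kz^*$ in the second gives $\omega_k(v_k^*zz^*v_k)=\omega_k(z^*z)=0$. Hence $z\perp v_k$.

Let $f$ be the supremum of all the projections $v_k^*v_k$. Then $zf=0$, so $hf=v_h$. Thus $h\mapsto hf$ is a linear isometry of $Y$ onto $Yf$, and its inverse is the restriction of $P$. It follows that $Qx=(Px)f$ defines a normal contractive projection onto $Yf$, with $PQ=P$. The space $Yf$ is therefore weak$^*$-closed. Its unit vectors are the partial isometries $v_h$, so it equals $H$ and is a $JC^*$-triple. The contraction $L(hf)=h(1-f)$ sends $v_h$ to $z$, so $P=Q+LQ$, $L(H)\perp H$ and $QL=0$.

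Finally, suppose that $\{H,M,Q\}$ is an expansion of $\{H',M,Q'\}$ by a map $L'$. Then $QQ'=Q$ and $Q'Q=Q'$. Put $w=Q'v_h$. Since $\psi_h\circ Q=\psi_h$ and $Qw=v_h$, we have $\psi_h(w)=1$. By \eqref{eq:peak}, $w-v_h\perp v_h$. Also $w-v_h=-L'w\perp w$. So $w-v_h$ is orthogonal to itself, and $w=v_h$. Thus $Q'$ fixes $H$ pointwise, and $Q'=Q'Q=Q$.
\end{proof}

\subsection{The profile of the support}

\begin{proposition}\label{prop:four}
If $Y$ is infinite dimensional, then $H$ is completely isometric to $R$, $C$, $R\cap C$ or $\Phi$.
\end{proposition}

\begin{proof}
Since $(Qx|v_h)=(Px|h)$, we may replace $P$ by $Q$. Then $Y=H$ is a $JC^*$-triple, and $v_h=h$ for each unit vector $h$. We use the notation of section 2 and write $\psi_i=\psi_{u_i}$. Single out one index, called $0$. The state $\omega(x)=\psi_0(u_0x)$ has support $p_0$. By \eqref{eq:cyc},
\[
\omega(xu_i^*u_j)=\psi_i(u_jp_0x),\qquad\omega(u_i^*u_jx)=\psi_i(u_jxp_0).
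\]
Let $B$ be the unital $*$-algebra generated by the $u_i^*u_j$ with $i,j\ne0$. By \eqref{eq:comm} it commutes with $p_0$, so these two expressions agree for $x\in B$. Hence $\omega$ is a trace on $B$. By Lemma~\ref{lem:swap}, the number
\[
\mu(a,b)=\omega(e(I,J))\qquad(I,J\subset\Omega-\{0\},\ |I|=a,\ |J|=b)
\]
then depends only on $a$ and $b$. It equals $\omega(e(I,J\cup\{0\}))$, and $\omega$ is faithful on $p_0Mp_0$. So $\mu(a,b)>0$ exactly when $(a,b)\in S(H)$. Moreover,
\[
\mu(a,b)=\mu(a+1,b)+\mu(a,b+1),\qquad\binom{a+b}{a}\mu(a,b)\le1 .
\]
The equality is \eqref{eq:split}. The inequality holds because the projections $e(I,F-I)$, $I\subset F$, are mutually orthogonal.

If $S(H)=\NN_0^2$, then $H$ is completely isometric to $\Phi$. Otherwise, let $(\alpha,\beta)$ be as in Lemma~\ref{lem:pascal}, and suppose that $\alpha\ge2$. For $b\ge\beta$ we have $\mu(\alpha,b)=0$, so $\mu(\alpha-1,b)$ is a positive constant on this range. But $\mu(\alpha-1,b)\le1/(b+1)$, a contradiction. Thus $\alpha\le1$, and by symmetry $\beta\le1$. The pairs $(1,0)$, $(0,1)$ and $(1,1)$ give the profiles of $C$, $R$ and $R\cap C$, and Proposition~\ref{prop:profile} finishes the proof.
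\end{proof}

We have arrived at the second theorem.

\begin{theorem}\label{thm:2}
Let $P$ be a contractive projection on a $C^*$-algebra $A$ (resp.\ a normal contractive projection on a von Neumann algebra $A$) whose range $Y$ is Hilbertian and infinite dimensional. Put $M=A^{**}$ and $\tilde P=P^{**}$ (resp.\ $M=A$ and $\tilde P=P$). Then:
\begin{enumerate}
\item[(a)] $\{Y,M,\tilde P\}$ is an expansion of its support $\{H,M,Q\}$, which is essential;
\item[(b)] $Q$ is a normal contractive projection of $M$ onto $H$, and $H$ is completely isometric to $R$, $C$, $R\cap C$ or $\Phi$, formed over a set of cardinality $\dim Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
In the $C^*$-algebra case, $P^{**}$ is a normal contractive projection, and its range is $Y^{**}=Y$. In both cases, apply Propositions~\ref{prop:support} and \ref{prop:four} to $\tilde P$.
\end{proof}

\begin{remark}
All four spaces occur as supports; this is \cite[Theorem 3]{NR}, and it is not used above.
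\end{remark}

\end{document}
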